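\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Covering Radius of $RM(1,n)$ in the Set of Balanced Cubic Functions Exceeds the Quadratic Bound for Even $n\ge 14$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For even $n$, a balanced quadratic Boolean function of $n$ variables has nonlinearity at most $2^{n-1}-2^{n/2}$. Balanced functions of higher degree that exceed this bound have been known since the 1990s, but to our knowledge it has remained undecided whether a cubic function can do so. We prove that it can. For every even $n\ge 14$, we construct a balanced cubic function with nonlinearity $2^{n-1}-3\cdot 2^{n/2-2}$. For every $m$ and all sufficiently large even $n$, the function can be made $m$-resilient. The construction is optimal for $n=14$: the covering radius of $RM(1,14)$ in the set of balanced cubic functions is 8096.
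\end{abstract}
\par {\bf Keywords:} Reed--Muller codes, covering radius, cubic functions, balanced functions, resilient functions, nonlinearity.
\par {\bf MSC 2020:} 94D10, 94B75.

\section{Introduction}
For even $n$, the words farthest from the first order Reed--Muller code $RM(1,n)$ are the bent functions, at distance $2^{n-1}-2^{n/2-1}$ \cite{Rothaus}. They are never balanced. A balanced quadratic function is at distance at most $2^{n-1}-2^{n/2}$, which we call the \emph{quadratic bound}. Functions reaching this value are called almost optimal in \cite{CCCF}.

Seberry, Zhang and Zheng \cite{SZZ} and Dobbertin \cite{Dobbertin} constructed balanced functions above the quadratic bound. Resilient functions above it were obtained by Sarkar and Maitra \cite{SM}, by Zhang and Xiao \cite{ZX}, and by many others (see \cite{CarletBook}). Exact values are scarce. The maximum nonlinearity of balanced functions of 8 variables was shown to be 116 only recently \cite{LXW}.

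These constructions are not designed to keep the algebraic degree low. Degree 5 is enough for every even $n\ge 6$, by the direct sum of a quadratic bent function and a balanced 6-variable function with nonlinearity 26. The lowest degree that could be enough is 3, and here the known results are negative. Carlet's divisibility bound \cite{CarletDiv} shows that no balanced cubic function exceeds the quadratic bound for even $n\le 8$. For odd $n\le 13$, Hou \cite{Hou} proved that no cubic function has higher nonlinearity than the best quadratic ones. We know of no earlier balanced cubic function above the quadratic bound, in any even number of variables.

We show that such functions exist for all even $n\ge 14$, and that they exist with any prescribed order of resiliency when $n$ is even and large. For $n=14$ our function meets Carlet's bound, which determines the covering radius of $RM(1,14)$ in the set of balanced cubic functions. All the functions are explicit, and the proofs need no computer.

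\section{Preliminaries}
We write $B_n$ for the set of functions from $\F^n$ to $\F$, and $\deg(f)$ for the degree of the multilinear polynomial representing $f$. The code $RM(r,n)$ consists of the $f\in B_n$ with $\deg(f)\le r$. The Hamming weight of a vector $v$ is $wt(v)$, the all-one vector is $\one$, and the unit vectors are $e_i$.

The \emph{Walsh transform} of $f\in B_n$ is
\[
W_f(\omega)=\sum_{x\in\F^n}(-1)^{f(x)+\omega\cdot x}.
\]
It satisfies Parseval's identity $\sum_\omega W_f(\omega)^2=2^{2n}$. The distance from $f$ to $RM(1,n)$ is the \emph{nonlinearity}
\[
nl(f)=2^{n-1}-\frac12\max_{\omega}|W_f(\omega)|.
\]
Degree and nonlinearity are unchanged by an invertible linear substitution, so they are defined for functions on any $n$-dimensional space over $\F$.

The function $f$ is \emph{$m$-resilient} if $W_f(\omega)=0$ whenever $wt(\omega)\le m$. Thus 0-resilient means balanced. The covering radius of $RM(1,n)$ in the set of $m$-resilient functions of degree at most 3 is
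\[
\rho_m(n)=\max\{nl(f)\ |\ f\in RM(3,n),\ f \text{ is $m$-resilient}\}.
\]

If $n$ is even and $f\in RM(2,n)$ is not bent, then $nl(f)\le 2^{n-1}-2^{n/2}$, and some balanced $f\in RM(2,n)$ attains this value \cite{CarletBook}.

The coordinates of $\F^7$ are indexed by the integers modulo 7, and a set of indices is identified with its characteristic vector. The lines of the Fano plane and their complements are
\[
L_j=\{j+1,j+2,j+4\},\qquad K_j=\{j,j+3,j+5,j+6\},\qquad 0\le j\le 6.
\]
Each nonzero residue is the difference of exactly one ordered pair from $\{1,2,4\}$. Hence, for $i\ne j$,
\begin{equation}\label{fano}
|L_i\cap L_j|=1,\qquad |K_i\cap L_j|=|K_i\cap K_j|=2.
\end{equation}
The linear recurrence $z_{i+4}=z_{i+1}+z_{i+2}$ has at most eight solutions in $\F^7$, and by (\ref{fano}) each $K_j$ is one of them. So
\[
S=\{0,K_0,\ldots,K_6\}
\]
is a 3-dimensional subspace, the simplex code.

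\section{Balanced cubic functions exceed the quadratic bound}
We begin with the upper bound. It is a special case of a result of Carlet \cite{CarletDiv}, and we include the standard short proof.

\begin{lemma}\label{upper}
Let $n\ge 4$ be even. Then $\rho_0(n)\le 2^{n-1}-2^{n/2-1}-2^{\lceil (n-1)/3\rceil}$.
\end{lemma}
\begin{proof}
Let $f\in RM(3,n)$ be balanced, and let $M$ run over its monomials. As integer-valued functions,
\[
(-1)^{f(x)+\omega\cdot x}=\prod_M(1-2M(x))\prod_{i:\,\omega_i=1}(1-2x_i).
\]
Expand the right-hand side and sum over $x$. The terms that take no factor $-2x_i$ from the second product add up to $W_f(0)=0$. Any other term, with $k$ factors different from 1, involves $v\le\min(n,3k-2)$ variables and contributes $\pm2^{k+n-v}$. Here
\[
k+n-v\ge \frac{v+2}{3}+n-v\ge\frac{n+2}{3}.
\]
So every $W_f(\omega)$ is divisible by $D=2^{\lceil (n+2)/3\rceil}$, and so is $2^{n/2}$. Since $W_f(0)=0$, Parseval's identity gives an $\omega$ with $|W_f(\omega)|>2^{n/2}$. Therefore $|W_f(\omega)|\ge 2^{n/2}+D$.
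\end{proof}

Our basic function is a concatenation of eight quadratic functions of 11 variables. Seven of them have Walsh values $0,\pm128$ and pairwise disjoint Walsh supports. The eighth has Walsh values $0,\pm64$. Concatenating functions with disjoint spectra is a familiar method \cite{PMJS,ZX}, and the use of one exceptional piece with a flatter spectrum goes back to \cite{Dobbertin,SZZ}.

The difficulty lies in the degree. If the concatenation is cubic, then the bilinear forms of the eight pieces sum to zero. A vector in the kernel of seven of them is then in the kernel of the eighth, so the seven supports cannot be taken parallel. We use seven disjoint flats in different directions, which come from the Fano plane.

\begin{definition}\label{def}
Let $X$ be the 6-dimensional space of vectors of even weight in $\F^7$, and let $Y$ be the 5-dimensional space
\[
Y=\{y\in\F^7\ |\ y_0+y_1+y_2+y_4=0,\ y_3+y_5+y_6=0\}.
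\]
Put
\[
q(y)=y_1y_2+y_1y_4+y_2y_4+y_3y_5+y_1y_3+y_2y_5.
\]
On the 14-dimensional space $S\times X\times Y$, define
\[
F(z,x,y)=q(y)+\sum_{i=0}^{6}x_i\bigl((1+z_i)y_i+(1+z_{i+1})(1+z_{i+2})\bigr).
\]
\end{definition}

The coordinates $z_i,x_i,y_i$ are linear functions on $S\times X\times Y$, so $\deg(F)\le3$. Every linear function on this space can be written as $\gamma\cdot z+\alpha\cdot x+\beta\cdot y$ with $\alpha,\beta,\gamma\in\F^7$. The corresponding Walsh coefficient is
\begin{equation}\label{split}
W_F(\gamma,\alpha,\beta)=\sum_{z\in S}(-1)^{\gamma\cdot z}W_z(\alpha,\beta),
\end{equation}
where
\[
W_z(\alpha,\beta)=\sum_{x\in X,\ y\in Y}(-1)^{F(z,x,y)+\alpha\cdot x+\beta\cdot y}.
\]
Since $X^\perp=\{0,\one\}$, we have
\begin{equation}\label{orth}
\sum_{x\in X}(-1)^{x\cdot v}=
\begin{cases}64&\text{if } v\in\{0,\one\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We first compute the exceptional term of (\ref{split}), which is the one with $z=0$.

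\begin{lemma}\label{special}
If $\alpha_0+\alpha_1+\alpha_2+\alpha_4=0$, then $W_0(\alpha,\beta)=\pm64$. Otherwise $W_0(\alpha,\beta)=0$.
\end{lemma}
\begin{proof}
As $x$ has even weight, $F(0,x,y)=q(y)+x\cdot y$. By (\ref{orth}),
\[
W_0(\alpha,\beta)=64\sum_{y\in Y\cap\{\alpha,\,\alpha+\one\}}(-1)^{q(y)+\beta\cdot y}.
\]
Exactly one of $\alpha$ and $\alpha+\one$ satisfies $y_3+y_5+y_6=0$. It lies in $Y$ if and only if $\alpha_0+\alpha_1+\alpha_2+\alpha_4=0$.
\end{proof}

For the other seven terms we need the following property of $q$.

\begin{lemma}\label{planes}
Let $0\le j\le 6$ and $\beta,c\in\F^7$. The sum of $(-1)^{q(y)+\beta\cdot y}$ over all $y\in Y$ that agree with $c$ on $L_j$ is $\pm2$.
\end{lemma}
\begin{proof}
Let $Y_j$ be the kernel of the restriction map from $Y$ to the coordinates in $L_j$. It consists of the subsets of $K_j$ that meet both $\{0,1,2,4\}$ and $\{3,5,6\}$ in an even number of points. Each $K_j$ intersects both of these sets, so $\dim Y_j=2$. The restriction map is therefore onto, and the sum runs over a coset of $Y_j$.

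Let $B(u,v)=q(u+v)+q(u)+q(v)$. A monomial $y_ay_b$ of $q$ contributes $u_av_b+u_bv_a$ to $B(u,v)$. The following list gives a basis $u,v$ of $Y_j$, together with the only monomial of $q$ whose contribution is 1.
\[
\begin{array}{c|c|c|c|c}
j&K_j&u&v&\text{monomial}\\ \hline
0&\{0,3,5,6\}&\{3,5\}&\{3,6\}&y_3y_5\\
1&\{0,1,4,6\}&\{0,1\}&\{0,4\}&y_1y_4\\
2&\{0,1,2,5\}&\{0,1\}&\{0,2\}&y_1y_2\\
3&\{1,2,3,6\}&\{1,2\}&\{3,6\}&y_1y_3\\
4&\{0,2,3,4\}&\{0,2\}&\{0,4\}&y_2y_4\\
5&\{1,3,4,5\}&\{1,4\}&\{3,5\}&y_1y_3\\
6&\{2,4,5,6\}&\{2,4\}&\{5,6\}&y_2y_5
\end{array}
\]
Thus $B(u,v)=1$ in every case. The four values of $q(y)+\beta\cdot y$ on a coset of $Y_j$ add up to $B(u,v)$. So one or three of them equal 1, and the sum of the signs is $\pm2$.
\end{proof}

For $0\le j\le 6$, let
\[
C_j=\{\alpha\in\F^7\ |\ \alpha+e_j \text{ is constant on } K_j\}.
\]

\begin{lemma}\label{ordinary}
If $\alpha\in C_j$, then $W_{K_j}(\alpha,\beta)=\pm128$. Otherwise $W_{K_j}(\alpha,\beta)=0$.
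\end{lemma}
\begin{proof}
Let $z=K_j$. Then $1+z_i=1$ exactly when $i\in L_j$. The only two consecutive residues in $L_j$ are $j+1$ and $j+2$, so $(1+z_{i+1})(1+z_{i+2})=1$ exactly when $i=j$. Hence
\[
F(K_j,x,y)=q(y)+x\cdot(y^{(j)}+e_j),
\]
where $y^{(j)}$ agrees with $y$ on $L_j$ and is zero on $K_j$. By (\ref{orth}), $W_{K_j}(\alpha,\beta)$ is 64 times the sum of $(-1)^{q(y)+\beta\cdot y}$ over those $y\in Y$ for which
\[
y^{(j)}+e_j+\alpha=\varepsilon\one\quad\text{for some }\varepsilon\in\F.
\]
On $K_j$, this equation says that $\alpha+e_j$ is constant with value $\varepsilon$. So there is no solution if $\alpha\notin C_j$. If $\alpha\in C_j$, then $\varepsilon$ is determined by $\alpha$, and the remaining condition is that $y$ agrees with $e_j+\alpha+\varepsilon\one$ on $L_j$. Now apply Lemma~\ref{planes}.
\end{proof}

\begin{lemma}\label{disjoint}
The sets $C_0,\ldots,C_6$ and $S$ are pairwise disjoint.
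\end{lemma}
\begin{proof}
Suppose that $\alpha\in C_i\cap C_j$ with $i\neq j$. Then $e_i+e_j$ is constant on $K_i\cap K_j$, which has two elements. We have $i\in K_i$ and $j\in K_j$. Also, exactly one of $i-j$ and $j-i$ belongs to $\{3,5,6\}$. So $K_i\cap K_j$ contains exactly one of $i$ and $j$. Thus $e_i+e_j$ takes both values on $K_i\cap K_j$, a contradiction.

A vector of $C_j$ has weight 1 or 3 on $K_j$. By (\ref{fano}), a vector of $S$ has weight 0, 2 or 4 there. Hence $C_j\cap S=\emptyset$.
\end{proof}

\begin{lemma}\label{base}
There is a $g\in RM(3,14)$ such that $\max_\omega|W_g(\omega)|=192$, and $W_g(\omega)=0$ whenever $\omega_1=\omega_2=\omega_3=\omega_4=0$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{ordinary} and~\ref{disjoint}, at most one of the seven terms of (\ref{split}) with $z\ne0$ is nonzero. Together with Lemma~\ref{special}, this gives
\[
|W_F(\gamma,\alpha,\beta)|\le128+64=192.
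\]
Now let $\alpha\in S$ with $\alpha_0=1$. Those seven terms vanish by Lemmas~\ref{ordinary} and~\ref{disjoint}. Every vector of $S$ satisfies $\alpha_1+\alpha_2+\alpha_4=0$, so the term with $z=0$ vanishes by Lemma~\ref{special}. Therefore $W_F(\gamma,\alpha,\beta)=0$ for all $\beta$ and $\gamma$.

These $\alpha$ form an affine plane, and they define four different linear functions on $X$ because $\one\notin S$. So $W_F$ vanishes on a coset $\ell+U$ in the space of linear functions on $S\times X\times Y$, where $\dim U=3+2+5=10$. Choose linear coordinates $w_1,\ldots,w_{14}$ such that $w_5,\ldots,w_{14}$ span $U$, and let $g$ be $F+\ell$ in these coordinates. Then $|W_g|\le192$, and $W_g$ vanishes where required. In particular, $g$ is balanced. Lemma~\ref{upper} gives $nl(g)\le 8096$, that is, $\max_\omega|W_g(\omega)|\ge192$.
\end{proof}

For example, the proof shows that $F+x_0+x_3+x_5+x_6$ is a balanced cubic function of 14 variables with nonlinearity 8096.

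To obtain resiliency we add Maiorana--McFarland terms, as in \cite{CCCS}. The maps in these terms must have degree at most 2. The next lemma provides them by parametrizing the zeros of the iterated majority of three bits.

\begin{lemma}\label{maj}
Let $d\ge0$ and $k=3^d$. There is a map $\pi_d:\F^{k-1}\to\F^{k}$, with coordinates of degree at most 2, such that
\begin{enumerate}
\item[$(1)$] $(s,\varepsilon)\mapsto\pi_d(s)+\varepsilon\one$ is a bijection from $\F^{k-1}\times\F$ to $\F^k$;
\item[$(2)$] $wt(\pi_d(s)+\one)\ge2^d$ for every $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=0$ the domain is a single point, and we take $\pi_0=0$. Given $\pi_d$, let
\[
\pi_{d+1}(s^1,s^2,s^3,a,b)=\bigl(\pi_d(s^1)+\mu_1\one,\ \pi_d(s^2)+\mu_2\one,\ \pi_d(s^3)+\mu_3\one\bigr),
\]
where $a,b\in\F$ and $(\mu_1,\mu_2,\mu_3)=(ab,\ ab+a,\ ab+b)$. This map has $3k-1$ inputs and degree at most 2.

As $(a,b)$ runs over $\F^2$, the vector $(\mu_1,\mu_2,\mu_3)$ runs over the four vectors of weight at most 1. Put $\varepsilon_i=\mu_i+\varepsilon$. Then $(a,b,\varepsilon)\mapsto(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ is a bijection of $\F^3$, and at least two $\varepsilon_i$ equal 1 when $\varepsilon=1$. The three blocks of $\pi_{d+1}+\varepsilon\one$ are $\pi_d(s^i)+\varepsilon_i\one$, so both properties follow by induction.
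\end{proof}

\begin{lemma}\label{res}
Let $d\ge0$ and $n=8\cdot3^d+6$. There is a $(2^d-1)$-resilient $G\in RM(3,n)$ with $\max_\omega|W_G(\omega)|=3\cdot2^{n/2-1}$.
\end{lemma}
\begin{proof}
Let $k=3^d$, and let $g$ be as in Lemma~\ref{base}. For $u^1,\ldots,u^4\in\F^k$, $s^1,\ldots,s^4\in\F^{k-1}$ and $w\in\F^{10}$, define
\[
G=g(\one\cdot u^1,\ldots,\one\cdot u^4,w)+\sum_{i=1}^4u^i\cdot\pi_d(s^i).
\]
This function has $8k+6=n$ variables and degree at most 3. For $v\in\F^k$ and $c\in\F$,
\[
\sum_{u:\ \one\cdot u=c}(-1)^{u\cdot v}=
\begin{cases}2^{k-1}(-1)^{\varepsilon c}&\text{if } v=\varepsilon\one,\ \varepsilon\in\F,\\ 0&\text{otherwise.}\end{cases}
\]
Consider a vector $\omega$ with components $a^i$, $b^i$ and $\omega'$ in the positions of $u^i$, $s^i$ and $w$. When we sum over the $u^i$, only those $s^i$ with $a^i+\pi_d(s^i)=\varepsilon_i\one$ for some $\varepsilon_i$ contribute. By Lemma~\ref{maj}(1), there is exactly one such pair $(s^i,\varepsilon_i)$ for each $i$. Hence
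\[
W_G(\omega)=\pm2^{4(k-1)}W_g(\varepsilon_1,\ldots,\varepsilon_4,\omega').
\]
Every argument of $W_g$ occurs here, so
\[
\max_\omega|W_G(\omega)|=192\cdot2^{4k-4}=3\cdot2^{n/2-1}.
\]
If $wt(\omega)<2^d$, then $wt(a^i)<2^d$ for each $i$. By Lemma~\ref{maj}(2), all $\varepsilon_i$ are zero, and Lemma~\ref{base} gives $W_G(\omega)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m\ge0$, and let $n$ be even with $n\ge8\cdot3^{\lceil\log_2(m+1)\rceil}+6$. Then
\[
\rho_m(n)\ge2^{n-1}-3\cdot2^{n/2-2}>2^{n-1}-2^{n/2}.
\]
In particular, balanced cubic functions exceed the quadratic bound for every even $n\ge14$. Moreover, $\rho_0(14)=8096$.
\end{theorem}
\begin{proof}
Lemma~\ref{res} with $d=\lceil\log_2(m+1)\rceil$ settles the smallest allowed $n$. If $h=f+x_{n+1}x_{n+2}$ with $f\in B_n$, then $W_h(\omega,a,b)=\pm2W_f(\omega)$. So passing from $f$ to $h$ preserves $m$-resiliency and the bound on the degree, and doubles the largest absolute Walsh value. This gives all larger even $n$. For $n=14$ and $m=0$, the lower bound coincides with the upper bound of Lemma~\ref{upper}.
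\end{proof}

A resilient function is not bent, so it cannot exceed the quadratic bound if its degree is at most 2. This yields the following.

\begin{corollary}
For $m$ and $n$ as in Theorem~\ref{main}, the least degree of an $m$-resilient $f\in B_n$ with $nl(f)>2^{n-1}-2^{n/2}$ is exactly 3.
\end{corollary}

Table~\ref{tab} lists the resulting bounds on $\rho_0(n)$ for small even $n$. The bold entries come from Theorem~\ref{main}, and the upper bounds from Lemma~\ref{upper}.

\begin{table}[ht]
\caption{The covering radius of $RM(1,n)$ in the set of balanced functions of degree at most 3}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & 8 & 10 & 12 & 14 & 16 & 18\\
\hline
quadratic bound & 112 & 480 & 1984 & 8064 & 32512 & 130560\\
\hline
lower bound & 112 & 480 & 1984 & \textbf{8096} & \textbf{32576} & \textbf{130688}\\
\hline
upper bound & 112 & 488 & 2000 & 8096 & 32608 & 130752\\
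\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}
Degree 3 is enough for a balanced function to exceed the quadratic bound in every even dimension $n\ge14$, and for an $m$-resilient function in every sufficiently large even dimension. We also have the exact value $\rho_0(14)=8096$. We have not decided whether the bound can be exceeded for $n=10$ or $12$, nor found $\rho_0(n)$ for even $n\ge16$. The corresponding question for cubic functions in odd dimension $n\ge15$ is not settled by our method.

\end{document}
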